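# Markov Persuasion Processes with Strategic Receivers: Learning to Persuade from Actions Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *Markov persuasion process* (MPP), an informed sender steers a Markovian environment by choosing what to tell the receivers who act in it. Existing learning algorithms for MPPs either know the receivers' rewards, or observe them and assume that every recommendation is obeyed. Without these assumptions, even one-shot persuasion is known to force regret exponential in the size of the instance. We show that foresight on the receivers' side breaks this barrier. Our sender knows neither the environment nor the receivers' rewards, and learns about best-responding receivers only from their actions. If the receivers put any positive weight on the future, a regular MPP can be learned with $\widetilde{\mathcal O}(\sqrt T)$ regret against the best history-dependent policy. Regret and running time are polynomial in the size of the instance, apart from an additive search cost at the initial state. This cost is polynomial if the first decision is binary, and it disappears if each receiver faces the same problem twice. For myopic receivers we obtain the same $\sqrt T$ term plus a search cost at every state, and we prove that an exponential search cost cannot be avoided.

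## 1 Introduction

In *Bayesian persuasion* (Kamenica and Gentzkow, 2011), a sender commits to a rule for disclosing private information, and a receiver acts on what is disclosed. *Markov persuasion processes* (Wu et al., 2022) make the interaction sequential: each action also moves the state of the environment, and the sender cares about a whole episode. A platform that guides a user through a session is a typical example.

Wu et al. (2022) learn an optimal policy when the receivers' rewards are known. Bacchiocchi et al. (2024a) ask whether the sender can instead learn *from scratch*. With partial feedback they obtain regret $\widetilde{\mathcal O}(T^\alpha)$ and violation of persuasiveness $\widetilde{\mathcal O}(T^{1-\alpha/2})$ over $T$ episodes, for $\alpha\in[1/2,1]$. In their model the sender observes the receivers' realized rewards, and the receivers follow all recommendations, including those that are not persuasive. A platform, however, sees only what its users do, and users are free to disobey.

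This leads to the question studied here: *can a sender efficiently learn to persuade receivers who best respond, knowing nothing and watching only their actions?* The available evidence is negative. For one-shot persuasion, Bacchiocchi et al. (2024b) prove that regret must be exponential in the size of the instance, because a valuable action may be a best response only on a tiny set of beliefs. Receivers who plan ahead appear harder still. Their choices depend on unknown transitions and future rewards, and optimal policies against them depend on the history.

### 1.1 Original Contributions

We answer the question positively for receivers who plan ahead. Each episode has a new receiver with discount factor $\beta\in[0,1]$. The case $\beta=0$ is the myopic model of Wu et al. (2022). Let $L$ be the horizon, $X$ the set of states, $d$ the number of outcomes, and $n$ the number of actions. We assume that prior probabilities are at least $p$, and that every action that can be induced can be induced strictly, with some margin $\gamma$. Our bounds depend on $\gamma$ only through $\log(1/\gamma)$. We call $k_x$ the number of outcomes that must be pooled to induce an action at state $x$ with this margin.

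We begin with *myopic* receivers. Our algorithm, Chart and Plan (`CAP`), has regret $\widetilde{\mathcal O}(L|X|\sqrt{dnT})$ plus an additive search cost of order $(dn^2)^{k}$ times a polynomial, where $k=\max_x k_x$ (Theorem 1).

Our main result concerns *farsighted* receivers who have a real choice at every state. For every $\beta>0$, the search cost disappears at all states but the first (Theorem 2):
$$R_T\le \widetilde{\mathcal O}\big(L|X|\sqrt{dnT}\big)+(dn^2)^{k_{x_0}}\cdot\mathrm{poly}\big(|X|,d,n,1/p,\log(T/\gamma)\big).$$
Here $\gamma$ also bounds $\beta$ and the nonzero transition probabilities from below. The benchmark is the best history-dependent policy of a fully informed sender. If the episode opens with a binary decision, then $k_{x_0}=1$ and the bound is polynomial, however hard the later states are. If each receiver faces the same persuasion problem at least twice, there is no search cost at all (Theorem 3).

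Finally, we give a lower bound (Theorem 4). It exhibits two-step instances on which every algorithm has linear regret for $2^{\Omega(d)}$ episodes when $\beta=0$. On the same instances, regret $\sqrt T\cdot\mathrm{poly}(d,\log(T/\beta))$ is attainable whenever $\beta>0$.

The main idea is to let the receiver do the search. A farsighted receiver's first action depends on the value of the information promised for later. By finding where this action switches, the sender can measure the receiver's value for any later policy, including a lottery over exponentially many beliefs. That value reveals whether an undiscovered action is optimal at *some* belief in the lottery, and repeated halving locates the belief.

This argument uses exact best responses in an essential way, since the receiver must evaluate succinctly described lotteries to polynomially many bits. We make no claim about approximately rational receivers. Our results do not contradict the lower bound of Bacchiocchi et al. (2024a), whose obedient receivers reveal nothing through their actions.

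### 1.2 Related Works

**Sequential persuasion.** Bernasconi et al. (2023) and Gan et al. (2023) compute near-optimal policies against farsighted receivers in known environments. Our planning step is an optimistic, error-tolerant version of their dynamic programs over promised values. Bernasconi et al. (2022) and Gan et al. (2023) study learning with approximately persuasive policies, where the balanced rate is $T^{2/3}$. Li and Lin (2026) learn the belief of a long-lived receiver with *known* rewards in a single-state model. Their receiver can manipulate the learning process, as in Haghtalab et al. (2022), whereas ours leaves after one episode. We know of no earlier regret bound for persuading best-responding farsighted receivers whose rewards are unknown and unobserved.

**Learning from best responses.** The closest work is Bacchiocchi et al. (2024b), from which we take the representation of signals by slices. Their one-shot algorithm has regret $\widetilde{\mathcal O}(\sqrt T)$ with an exponential multiplicative factor. It assumes rational data in place of regularity, so our results do not subsume theirs. Feng et al. (2022) treat two actions, and Li and Lin (2025) treat known rewards. Hidden best-response regions also drive the exponential bounds for Stackelberg games (Letchford et al., 2009; Peng et al., 2019). Other works give the principal an extra instrument, such as menus (Han et al., 2024) or payments (Zhang et al., 2025). Our sender only sends signals.

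**Borrowed tools.** Rewarding actions with future information is a known device (Ball, 2023). Whitmeyer (2024) shows that preferences over experiments identify a decision problem. We obtain such preferences from ordinary actions and turn them into a polynomial-time search. We also use coverings by convex hulls of labeled points (Goldberg and Marmolejo-Cossío, 2021), the ellipsoid method as a halfspace learner (Maass and Turán, 1994), finite differences at a random point (Lee et al., 2018), robustification by mixing (Zu et al., 2021), and optimism about unknown states (Brafman and Tennenholtz, 2002).

## 2 Preliminaries

### 2.1 Bayesian Persuasion

Let $\Omega$ be a set of $d$ outcomes and $A$ a set of $n\ge2$ actions. We write $\Delta(S)$ for the distributions on $S$. A signaling scheme has finitely many signals $s$. Each has a *slice* $z_s\in[0,1]^\Omega$, where $z_s(\omega)$ is the probability of sending $s$ on outcome $\omega$, so that $\sum_s z_s=\mathbf 1$. A receiver with prior $\mu$ who sees $s$ holds the belief proportional to $\mu(\omega)z_s(\omega)$.

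### 2.2 Markov Persuasion Processes

The states are partitioned into layers $X_0=\{x_0\},X_1,\dots,X_L=\{x_L\}$. At a state $x\in X_h$ with $h<L$:

1. The sender observes $\omega\sim\mu(\cdot|x)$ and sends a signal.
2. The receiver, who sees $x$ and the signal, chooses $a\in A$.
3. The two agents get rewards in $[0,1]$, drawn afresh from fixed distributions with means $r_S(x,\omega,a)$ and $r_R(x,\omega,a)$.
4. The outcome becomes public, and the state moves to $x'\in X_{h+1}$ with probability $P(x'|x,\omega,a)$.

Step 4 is the hindsight observability of Gan et al. (2023). The sender can enforce it by announcing $\omega$.

A *policy at $x$* consists of a signaling scheme and, for every $(s,\omega,a,x')$, a continuation policy at $x'$. A public lottery over finitely many policies is again a policy, since its result can be included in the signal. Two policies have special roles. `Reveal` always discloses the outcome before the action, and `Silence` never does.

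In each episode the sender commits to a policy at $x_0$, and a new receiver arrives. The receiver knows the policy, $\mu$, $P$, and $r_R$. At every step they maximize the expected $\beta$-discounted sum of their remaining rewards, breaking ties arbitrarily.

We divide the receiver's rewards by $L$, which does not affect behavior. Let $W(\psi)\in[0,1]$ be their optimal value under a policy $\psi$. The values $V^0$ of `Silence` and $V^1$ of `Reveal` vanish at $x_L$ and satisfy
$$Q^i(x,\omega,a):=\frac{r_R(x,\omega,a)}{L}+\beta\sum_{x'}P(x'|x,\omega,a)V^i(x'),$$
$$V^0(x)=\max_a\sum_\omega\mu(\omega|x)Q^0(x,\omega,a),\qquad V^1(x)=\sum_\omega\mu(\omega|x)\max_aQ^1(x,\omega,a).$$
The *value of information* at $x$ is $G(x):=V^1(x)-V^0(x)$.

## 3 The Learning Problem

This section defines the objective, the assumptions, and the objects that our algorithm learns. Proofs of all numbered results are in the appendix.

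### 3.1 Learning Objectives

The sender knows the layers, $\Omega$, $A$, $T$, and whether $\beta=0$. They do not know $\mu$, $P$, $r_S$, $r_R$, or the value of a positive $\beta$. They observe states, outcomes, signals, actions, and their own rewards.

Let $\mathrm{OPT}$ be the supremum of the sender's expected total reward in an episode, over all policies and all optimal behaviors of the receiver. For $\beta=0$, backward induction shows that this is the benchmark of Bacchiocchi et al. (2024a). The regret is
$$R_T:=T\cdot\mathrm{OPT}-\mathbb E\big[\text{sender's total reward in }T\text{ episodes}\big].$$
No separate measure of violation is needed, since every action is a best response.

### 3.2 Regularity

The strongest incentive for an action is to follow it with `Reveal` and every other action with `Silence`. For a belief $\xi\in\Delta(\Omega)$, let
$$D_x(\xi,a,b):=\sum_\omega\xi(\omega)\big(Q^1(x,\omega,a)-Q^0(x,\omega,b)\big).$$
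Let $A_x$ be the set of actions $a$ for which some $\xi$ has $D_x(\xi,a,b)\ge0$ for all $b\ne a$. No other action is ever played at $x$.

**Assumption 1.** There are $p,\gamma\in(0,1]$ such that, at every state $x\neq x_L$:

- (i) $\mu(\omega|x)\ge p$ for all $\omega$;
- (ii) every $a\in A_x$ has a belief $\xi$ with $D_x(\xi,a,b)\ge\gamma$ for all $b\in A_x\setminus\{a\}$;
- (iii) if $\beta>0$, then $|A_x|\ge2$, and $\beta$ and all nonzero transition probabilities are at least $\gamma$.

Assumption 1 is in force throughout. For $\beta=0$ it is the usual regularity assumption (Zu et al., 2021; Li and Lin, 2025), relaxed to allow strictly dominated actions.

Condition (ii) holds for some $\gamma>0$ for almost every $r_R$. Indeed, it can fail only if $\max_\xi\min_{b\neq a}D_x(\xi,a,b)=0$ for some $x,a$, and adding a constant to $r_R(x,\cdot,a)$ shifts this quantity linearly.

Some such condition is necessary. Take $L=1$, a uniform prior on $\{0,1\}$, and three actions with receiver's rewards $\frac12\pm\frac12(\omega-\theta)$ and $\frac12$. Let only the third action reward the sender. It is optimal only at the belief $\theta$. If $\theta$ is uniform in $[\frac13,\frac23]$, any algorithm misses this belief almost surely and has linear regret.

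The *pooling number* $k_x$ is the least $k$ such that all beliefs in (ii) can be chosen with support size at most $k$. It is often small:

- Basic solutions of the linear program for the best margin give $k_x\le\max\{1,|A_x|-1\}$.
- If $\beta=0$ and $r_R(x,\cdot,\cdot)$ has rank $r$, Carathéodory's theorem gives $k_x\le r+1$.
- If $\beta=0$, sampling from $\xi$ and applying Hoeffding's inequality gives $k_x\le\lceil 8\ln n/(L\gamma)^2\rceil$ once $\gamma$ is halved, as in Althöfer (1994).

We write $\gamma_0:=p\gamma$, $\Lambda:=\ln(|X|dnT/\gamma_0)$, and $\iota:=\ln(4|X|dnT^2)$.

### 3.3 Offers and Charts

When $G(x)>0$, the *cost* of a policy $\psi$ at $x$ is
$$c(\psi):=\frac{V^1(x)-W(\psi)}{G(x)}\in[0,1].$$
The public lottery that plays `Silence` with probability $c$ and `Reveal` otherwise has cost exactly $c$. The sender can therefore impose any desired cost without knowing anything.

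The *offer* made by a signal $s$ is the vector $v=(z,y)$, where $z=z_s$ and $y(\omega,a,x')$ is $z(\omega)$ times the cost of the continuation after $(s,\omega,a,x')$. We omit $y$ when $\beta=0$ or $x\in X_{L-1}$. The offers at $x$ form the polytope
$$Z:=\{(z,y):0\le y(\omega,a,x')\le z(\omega)\le1\},$$
of dimension $m\le 2dn|X|$. For $v\in Z$, the policy $\psi_v$ makes the offer $v$ using the lotteries above, and plays `Reveal` with the remaining probability.

Two signals can be merged into one whose offer is the sum of theirs. After outcome $\omega$, the merged signal continues with a public lottery between the two continuations, weighted by the two slices at $\omega$. This does not require knowing their costs.

The *loss* of action $a$ is the linear function
$$\ell_a(z,y):=\sum_\omega\mu(\omega|x)\Big[z(\omega)\big(\max_bQ^1(x,\omega,b)-Q^1(x,\omega,a)\big)+\beta\sum_{x'}P(x'|x,\omega,a)G(x')\,y(\omega,a,x')\Big].$$
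We identify linear functions with their coefficient vectors. The *margin* of $a$ at $v$ is $\min_{b\in A_x\setminus\{a\}}(\ell_b-\ell_a)(v)$. Let $v_a(z)$ be the offer with slice $z$ that follows $a$ with `Reveal` and all other actions with `Silence`.

**Lemma 1.** *At every state $x\ne x_L$:*

- *(a) The receiver answers an offer $v\neq0$ with an action that minimizes $\ell_a(v)$, and every such action is in $A_x$. A policy with offers $v_s$ satisfies $V^1(x)-W(\psi)=\sum_s\min_a\ell_a(v_s)\le G(x)$.*
- *(b) Each $\ell_a$ has nonnegative coefficients. Those involving $\omega$ sum to at most $\mu(\omega|x)$, so $\|\ell_a\|_1\le1$.*
- *(c) Each $a\in A_x$ has margin at least $\gamma_0$ at $v_a(z)$ for some $z\in\Delta(\Omega)$ with support size at most $k_x$.*
- *(d) If $|A_x|\ge2$, then $G(x)\ge\gamma_0/2$.*

To *query* a nonzero vector $v$ in the cone generated by $Z$, the sender rescales it so that $\max_\omega z(\omega)=1$, and makes this offer at $x$ until its signal is sent. Each attempt succeeds with probability at least $p$. The answer is the receiver's action.

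Our algorithm uses queries to build the following description of a state. The parameter $\sigma\le\gamma_0/4$ is fixed in Appendix B, and $\epsilon:=(\sigma/3n)^{2L}/(nT)$.

**Definition 1.** A *chart* of $x$ has an index set $J$ in bijection $j\mapsto a_j$ with $A_x$. The sender need not know the bijection. For every $j\in J$ the chart contains:

- (C1) a *seed* $u_j\in Z$ at which $a_j$ has margin at least $\sigma$;
- (C2) a polytope $K_j\subseteq Z$ that contains every offer at which $a_j$ is optimal, and on which $\ell_{a_j}\le\min_b\ell_b+\epsilon$;
- (C3) if $\beta>0$ and $x\ne x_0$, a vector $\hat c_j$ with $\|\hat c_j-\ell_{a_j}/G(x)\|_1\le\epsilon$.

## 4 The Myopic Case

We start with $\beta=0$. The three lemmas of this section hold for every $\beta$ and are used again in Section 5.

### 4.1 The `CAP` Algorithm with Myopic Receivers

`CAP` charts a state when its current policy leads there. It treats uncharted states as maximally valuable, so states that are hard to reach need no separate exploration.

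> **Algorithm 1: Chart and Plan (myopic).** Input: $\gamma_0$ and an integer $k$ with $\max_xk_x\le k\le d$.
>
> In each episode:
> 1. Give every uncharted state the value $L$. Its policy is to attempt its next query.
> 2. Compute optimistic policies at the charted states by backward induction (Appendix C).
> 3. Commit to the policy at $x_0$ with the highest optimistic value, and update the estimates.
> 4. If a query was answered, advance the procedures of Lemmas 2 and 3 at that state.

### 4.2 Algorithm Analysis with Myopic Receivers

The first task is to find every action in $A_x$. On each set of $k$ outcomes, the sender guesses the indifference hyperplanes and tests the guess at the vertices of the resulting cells. Either convexity confirms the guess, or some vertex refutes it.

**Lemma 2.** *If $k_x\le k\le d$, the sender can find $A_x$ and a seed for each of its actions with $\mathcal O(k^3n(dn^2)^k\Lambda)$ queries at $x$. Moreover, $\ln(1/\sigma)=\mathcal O(k\Lambda)$.*

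Once the seeds are known, the rest is polynomial. The sender refines outer approximations of the best-response regions until no two overlap.

**Lemma 3.** *Given a seed for each action in $A_x$, the sender can find polytopes satisfying* (C2) *with $\mathcal O(n^2m(\Lambda+\ln(1/\epsilon)))$ queries at $x$, with probability at least $1-1/(|X|T)$.*

Charts reduce persuasion to optimistic planning. At a charted state, each recommendation is mixed with a small amount of its seed, which makes it strictly persuasive.

**Lemma 4.** *Suppose that charting uses at most $N$ queries in total, and that with probability at least $1-2/T$ all charts it produces are correct. Then `CAP` attains*
$$R_T\le\mathcal O\big(L|X|\sqrt{dnT\iota}\big)+LN/p.$$

When $\beta=0$ we have $m=d$, and $\ln(1/\epsilon)=\mathcal O(Lk\Lambda)$. Summing the queries over states gives our first theorem.

**Theorem 1.** *If $\beta=0$, Algorithm 1 attains*
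$$R_T\le\mathcal O\Big(L|X|\sqrt{dnT\iota}+\frac{L^2|X|}{p}\,k^3n\,(dn^2)^k\Lambda\Big).$$

By Section 3.2, this is polynomial for receivers' rewards of bounded rank, and quasi-polynomial when the unscaled margin $L\gamma$ is constant. The order $\sqrt T$ is necessary, because an outcome at which the receiver is indifferent can encode a two-armed bandit for the sender.

## 5 The Farsighted Case

Now let $\beta>0$. Charting states as they are visited no longer works, since a query at a later state changes the receiver's earlier decisions. We use this very effect to learn about all states from the action taken at $x_0$.

### 5.1 The `CAP` Algorithm with Farsighted Receivers

A state is *reachable* if some path leads to it from $x_0$ using positive-probability transitions and, at each state $x$ on the way, an action in $A_x$. Other states are never visited.

> **Algorithm 2: Chart and Plan (farsighted).** Input: $\gamma_0$ and an integer $k$ with $k_{x_0}\le k\le d$.
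>
> 1. Chart $x_0$ by Lemmas 2 and 3.
> 2. For $h=1,\dots,L-1$ and each $x\in X_h$, test whether $x$ is reachable (Lemma 5). If it is, chart it (Lemma 6). All these queries are made at $x_0$.
> 3. In each remaining episode, commit to the optimistic policy of Appendix C and update the estimates.

### 5.2 Algorithm Analysis with Farsighted Receivers

The first lemma turns the receiver's initial action into a measurement. The sender attaches a policy $\psi$ to one initial action, locates the point where the receiver abandons that action, and compares with lotteries of known cost. The state at which $\psi$ starts need not be visited.

**Lemma 5.** *Let $x\in X_h$ with $1\le h<L$, and let $\kappa:=(\sigma^3/4n)^L$. Suppose that the reachable states in layers $0,\dots,h-1$ and their seeds are known. Then $\mathcal O(n\ln(1/\kappa))$ queries at $x_0$ decide whether $x$ is reachable. If it is, the cost of any policy at $x$ can be estimated within $\nu\in(0,1)$ with $\mathcal O(\ln^2(1/(\kappa\nu)))$ queries at $x_0$.*

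The second lemma removes the search cost. The sender draws a random offer from an exponentially large grid. They add a lottery that cancels the cost the offer would have if the receiver had only the actions found so far. What remains is the receiver's average gain from undiscovered actions. The sender never computes this average, because Lemma 5 measures it. They then fix the bits of the offer one at a time, as in the method of conditional expectations.

**Lemma 6.** *Under the hypotheses of Lemma 5, a reachable state $x$ can be charted with $\mathcal O(n(dn|X|\Lambda)^3)$ queries at $x_0$, with probability at least $1-1/(|X|T)$. This holds for every value of $k_x$.*

Adding the queries of Lemmas 2, 3, 5, and 6, and applying Lemma 4, gives the main theorem.

**Theorem 2.** *If $\beta>0$, Algorithm 2 attains*
$$R_T\le\mathcal O\Big(L|X|\sqrt{dnT\iota}+\frac Lp\Big(|X|^4d^3n^4\Lambda^3+k^3n(dn^2)^k\Lambda\Big)\Big),$$
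*where $k$ only needs to bound the pooling number of the initial state.*

Both algorithms use arithmetic operations and linear programs whose number and size are polynomial in $T$, $|X|$, $d$, $n$, and the number of queries. Their inputs are not needed asymptotically. With $k=d$ and $\gamma_0=\exp(-T^{1/12})$, every fixed instance satisfying Assumption 1 has regret $\mathcal O(L|X|\sqrt{dnT\iota})$ for all large $T$.

The search at $x_0$ can also be avoided when the first problem recurs. Call an MPP *repeated* if each layer has one state, and the prior and rewards are the same in all layers.

**Theorem 3.** *Consider a repeated MPP with $L\ge2$, $\beta\ge\gamma$, and prior probabilities at least $p$. Suppose that for every action there is a belief at which its expected one-step reward exceeds that of every other action by at least $L\gamma$. Then a variant of Algorithm 2 attains*
$$R_T\le\mathcal O\big(L^2\sqrt{dnT\iota}+L^5d^3n^4\Lambda^3/p\big).$$

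### 5.3 Lower Bound

We close by showing that the exponential dependence on $k$ in Theorems 1 and 2 is necessary. The construction hides an action behind one unknown combination of $k$ outcomes, in the spirit of Peng et al. (2019) and Bacchiocchi et al. (2024b).

**Theorem 4.** *Let $k,B\ge2$ and $L\geq 1$. There is a family of repeated MPPs with $d=kB$, $n=k+1$, and a uniform prior, in which every action has one-step margin at least $1/(3k^2)$ at a belief supported on at most $k$ outcomes, with the following property. If $\beta=0$ or $L=1$, every algorithm has*
$$R_T\ge\frac1{4B}\min\big\{LT,\lfloor B^k/2\rfloor\big\}$$
*on some member of the family. This holds even if the sender observes the receiver's reward for each action played.*

For large $T$, the regret is therefore $\Omega((d/k)^{k-1})$. Taking $B=L=2$ and comparing with Theorem 3 gives the exponential separation between $\beta=0$ and $\beta>0$. The last sentence of the theorem also shows that the polynomial partial-feedback bounds of Bacchiocchi et al. (2024a) cannot extend to myopic receivers who best respond.

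# Appendix

Appendix A proves the basic facts about offers. Appendix B builds charts from local queries, and Appendix C analyzes planning. Appendix D treats farsighted receivers, and Appendix E proves the lower bound.

## A Offers

**Proof of Lemma 1.** We use backward induction, so that when $\beta>0$ part (d) makes costs well defined in the next layer.

(a) A continuation $\psi'$ at $x'$ has value $V^1(x')-G(x')c(\psi')$. Hence the receiver's unnormalized value for playing $a$ after the offer $v=(z,y)$ is
$$\sum_\omega\mu(\omega|x)z(\omega)\max_bQ^1(x,\omega,b)-\ell_a(v).$$
So optimal actions minimize the loss, and summing over signals gives the identity. The displayed value lies between $\sum_\omega\mu zQ^0(x,\omega,a)$ and $\sum_\omega\mu zQ^1(x,\omega,a)$, so every optimal action is in $A_x$. The receiver can ignore all signals, so $W(\psi)\ge V^0(x)$.

(b) The coefficients involving $\omega$ are nonnegative and sum to $\mu(\omega|x)(\max_bQ^1(x,\omega,b)-Q^0(x,\omega,a))$. All $Q$-values are in $[0,1]$.

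(c) Take a belief $\xi$ from Assumption 1 with support size at most $k_x$. Let $z(\omega)=\xi(\omega)/(C\mu(\omega|x))$, where $C\le1/p$ normalizes $z$. Then $(\ell_b-\ell_a)(v_a(z))=D_x(\xi,a,b)/C\ge\gamma_0$.

(d) Take offers $v,v'$ at which two different actions have margin at least $\gamma_0$. Let $b$ be optimal at their midpoint. It differs from one of the two actions and losses are nonnegative, so $\ell_b(v)+\ell_b(v')\ge\gamma_0$. Applying (a) to $\psi_{(v+v')/2}$ gives $G(x)\ge\gamma_0/2$. ∎

By (b), $|(\ell_a-\ell_b)(v)|\le1$ for all $v\in Z$. We use this repeatedly.

## B Charts from Local Queries

### B.1 Finding Seeds

Set
$$\eta_0:=\frac{\gamma_0}{8kn^2},\qquad I:=\Big\lceil2k(k+1)\ln\frac{2\sqrt k}{\eta_0}\Big\rceil+1,\qquad N_0:=nkI(dn^2)^k,\qquad\sigma:=\frac{\gamma_0}{4N_0}.$$
We use the central-cut ellipsoid step (Grötschel et al., 1988). Half of an ellipsoid in $\mathbb R^k$, cut through its center, lies in an explicitly computable ellipsoid whose volume is at most $e^{-1/(2k+2)}$ times the original.

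**Proof of Lemma 2.** For every $a\in A$ and every $S\subseteq\Omega$ of size $k$, we search over the offers $v_a(z)$ with $z\in\Delta(S)$. We refer to such an offer by $z$.

*A learner for each pair.* For a pair of actions $\{b,b'\}$, define $w\in\mathbb R^S$ by $\langle w,z\rangle=(\ell_{b'}-\ell_b)(v_a(z))$. Lemma 1(b) gives $\|w\|_1\le1$. The pair's learner holds a guess $\hat w$ with $\|\hat w\|_\infty\ge1/2$. A queried point $z$ is a *counterexample* if $\langle\hat w,z\rangle\ge\eta_0$ and the answer is $b'$, or if $\langle\hat w,z\rangle\le-\eta_0$ and the answer is $b$.

The learner runs one trial for each $\omega\in S$ and each sign $\varsigma\in\{\pm1\}$. A trial starts from the ball of radius $2\sqrt k$ about the origin and lasts for $I$ cuts. The guess $\hat w$ is the current center.

- If $\varsigma\hat w(\omega)<1/2$, the learner cuts at once and keeps $\{w':\varsigma w'(\omega)\ge\varsigma\hat w(\omega)\}$.
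- Otherwise it waits for a counterexample $z$. It keeps $\{w':\langle w',z\rangle\le\langle\hat w,z\rangle\}$ if the answer was $b'$, and the opposite half if the answer was $b$.

When all $2k$ trials end, the pair is *retired*.

A pair is retired only if $w=0$. Otherwise, consider the trial with $\varsigma w(\omega)=\|w\|_\infty$. Since $\|z\|_2\le1$ and $\eta_0\le1/2$, every cut in this trial keeps the ball of radius $\eta_0$ about $w/\|w\|_\infty$. After $I$ cuts the ellipsoid would have less volume than this ball, so the trial never ends.

*Sweeps.* A *cell* is a nonempty subset of $\Delta(S)$ obtained by imposing, for each unretired pair, either $\langle\hat w,z\rangle\ge\eta_0$ or $\langle\hat w,z\rangle\le-\eta_0$. A sweep queries all vertices of all cells. Each vertex is determined by $k-1$ out of at most $n(n-1)+k$ hyperplanes, so their number is at most
$$\binom{n(n-1)+k}{k-1}\le(n(n-1)+2)^{k-1}\le n^{2(k-1)}.$$
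If a counterexample appears, we update one learner and sweep again. Otherwise the search ends. There are at most $\binom n2\,2kI+1\le n^2kI$ sweeps, so all searches together use at most $N_0$ queries.

For each action $a$ that was ever an answer, let $u_a$ be the average of all queried offers answered by $a$. All such actions are in $A_x$.

*Correctness.* Fix $a\in A_x$, take $z^*$ from Lemma 1(c), and let $S$ contain its support. Consider the last sweep for $(a,S)$. Let $\rho=\gamma_0/(2k)$ and $z'=z^*+\rho\chi$, with $\chi$ uniform in $[0,1]^S$. For each guess,
$$\Pr\big[|\langle\hat w,z'\rangle|<2\eta_0\big]\le8\eta_0/\rho=2/n^2.$$
There are fewer than $n^2/2$ guesses, so some $z'$ avoids all these events. Since $\|z'\|_1\le2$, the point $z=z'/\|z'\|_1$ lies in a cell. At $z$, action $a$ has margin at least $(\gamma_0-\rho)/2\ge\gamma_0/4$.

If two vertices of this cell have different answers, that pair is retired, since otherwise one of the two would be a counterexample. So all answers at these vertices have identical losses on $\Delta(S)$. Each of them is then optimal at every vertex, and hence at $z$. Thus they all equal $a$.

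By linearity, for each $b\in A_x\setminus\{a\}$ some vertex of the cell has $\ell_b-\ell_a\ge\gamma_0/4$. Every offer answered by $a$ has $\ell_b-\ell_a\ge0$. So $a$ has margin at least $\gamma_0/(4N_0)=\sigma$ at $u_a$. ∎

### B.2 Recovering a Linear Piece

Fix $\delta:=1/(n^2|X|T)$.

**Lemma 7.** *Let $f$ be the minimum of at most $n$ linear functions $w_i$ on $\mathbb R^m$ with $\|w_i\|_1\le M$. Let $v\in\mathbb R^m$ and $r,\nu>0$. Using $m+1$ evaluations of $f$ on $v+[-r,r]^m$, each with error at most $\nu r\delta/(4mn^2)$, one can compute $\hat w$ such that, with probability at least $1-\delta$, some $i$ satisfies*
$$\|\hat w-w_i\|_1\le\nu\quad\text{and}\quad w_i(v)\le f(v)+2rM.$$

**Proof.** Draw $v'$ uniformly from $v+[0,r/2]^m$. Return the vector of forward differences at $v'$ with step $\tau=r\delta/(2n^2)$.

For each nonzero difference $w=w_i-w_{i'}$, we have $\Pr[|w(v')|\le\tau\|w\|_\infty]\le4\tau/r$. So, with probability at least $1-\delta$, one function $w_i$ is minimal at all $m+1$ points. Each coordinate of $\hat w$ then has error at most $\nu/m$. Finally, $w_i(v')=f(v')$, and both functions are $M$-Lipschitz for $\|\cdot\|_\infty$. ∎

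### B.3 From Seeds to Regions

For distinct $a,b\in A_x$, define
$$w_{ab}:=\frac{\ell_b-\ell_a}{(\ell_b-\ell_a)(u_a)},\qquad g_a:=\min_{b\in A_x\setminus\{a\}}w_{ab}.$$
The denominators lie in $[\sigma,1]$. Hence $\|w_{ab}\|_1\le2/\sigma$, and $|w_{ab}|\le1/\sigma$ on $Z$. Moreover,
$$g_a(v+\tau u_a)=g_a(v)+\tau.\tag{1}$$
The receiver answers $a$ where $g_a>0$, and does not where $g_a<0$. So bisection on $\tau$ evaluates $g_a(v)$.

**Proof of Lemma 3.** If $|A_x|=1$, take the polytope $Z$. Otherwise set $\eta=\epsilon\sigma^2/256$, $\nu=\eta/4$, and $r=\eta\sigma/16$. Let $Z_\eta:=\{v:v+[-\eta,\eta]^m\subseteq Z\}$. The offer $o$ with $z\equiv1/2$ and $y\equiv1/4$ lies in $Z_{1/8}$.

For each $a\in A_x$ we keep a list $H_a$, initially empty, of vectors that are $\nu$-close in $\|\cdot\|_1$ to functions $w_{ac}$. By linear programming, we look for distinct $a,b\in A_x$ and $v\in Z_\eta$ with $\hat w(v)\ge\eta$ for all $\hat w\in H_a\cup H_b$. We call such a triple an *overlap*.

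If there is an overlap, query $v$. The answer differs from one of the two actions, say $a$, so $g_a(v)\le0$. Every $v'\in v+[-r,r]^m$ then has $g_a(v')\in[-1/\sigma,\eta/8]$. For $\tau\in[-\eta/2,1/\sigma]$, the vector $v'+\tau u_a$ is nonzero and lies in the cone of $Z$. So (1) lets us evaluate $g_a(v')$.

Apply Lemma 7 and add its output to $H_a$. It approximates a function with $w_{ac}(v)\le4r/\sigma=\eta/4$. Every function already represented in $H_a$ is at least $\eta-\nu>\eta/4$ at $v$, so this one is new. Thus no overlap remains after fewer than $n^2$ rounds, unless Lemma 7 fails. We stop after $n^2$ rounds in any case. This gives the stated query count and failure probability.

Let $K_a:=\{v\in Z:\hat w(v)\ge-\nu\text{ for all }\hat w\in H_a\}$. It contains every offer at which $a$ is optimal. Now let $v\in K_a$ and $v'=(1-\epsilon/2)v+(\epsilon/2)u_a$. Suppose that some $b\in A_x\setminus\{a\}$ is optimal at $v'$. Put
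$$v''=(1-\lambda-\lambda')v'+\lambda u_b+\lambda'o,\qquad\lambda=\epsilon\sigma/16,\qquad\lambda'=\lambda\sigma/2=8\eta.$$
Then $v''\in Z_\eta$. Every $w_{bc}$ satisfies $w_{bc}(v'')\ge\lambda-\lambda'/\sigma\ge8\eta$. Every $w_{ac}$ represented in $H_a$ satisfies
$$w_{ac}(v'')\ge\epsilon/2-2\nu-2(\lambda+\lambda')/\sigma\ge\epsilon/4.$$
So $(a,b,v'')$ is an overlap, a contradiction. Hence $a$ is optimal at $v'$. This gives $(1-\epsilon/2)(\ell_a-\ell_b)(v)\le\epsilon/2$ for all $b$, and (C2) follows. ∎

## C Optimistic Planning

### C.1 Confidence Bounds

We estimate the environment from the *planned steps* defined below, in which the signal is an index $j$ of a chart. Let $N(x)$ and $N(x,\omega,j)$ count such steps in earlier episodes. Let $\bar\mu(\omega|x)$, $\bar r(x,\omega,j)$, and $\bar P(a,x'|x,\omega,j)$ be the empirical prior, sender's mean reward, and law of the action and next state. Each is zero when its counter is zero. For $x\in X_h$, put
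$$\zeta(x):=\sqrt{\frac{4d\iota}{\max\{1,N(x)\}}},\qquad\zeta(x,\omega,j):=\min\Big\{2,\sqrt{\frac{4|X_{h+1}|\iota}{\max\{1,N(x,\omega,j)\}}}\Big\}.$$

An episode is *clean* if, at its start, all charts built so far are correct and:

- each $\bar\mu(\cdot|x)$ has $\|\cdot\|_1$-error at most $\zeta(x)$;
- each $\bar r(x,\omega,j)$ and $\bar P(\cdot|x,\omega,j)$ has error at most $\zeta(x,\omega,j)$ relative to the action $a_j$, in absolute value and in $\|\cdot\|_1$ respectively.

Lemma 8 shows that, while the charts are correct, signal $j$ is always answered by $a_j$. The estimates are then averages of independent samples. The empirical law of $N$ samples on $S$ points has $\|\cdot\|_1$-error above $\zeta$ with probability at most $2^Se^{-N\zeta^2/2}$ (Weissman et al., 2003). Together with Hoeffding's inequality and a union bound over at most $3|X|dnT$ events, this shows that each episode is clean with probability at least $1-3/T$ under the hypothesis of Lemma 4.

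### C.2 The Optimization Problem

Set $e_h:=(\sigma/3n)^{2h}/T$ and $\lambda_h:=6ne_{h+1}/\sigma$. Then $e_h\ge e_L=n\epsilon$ and $\lambda_h\le e_h\le1/T$.

Working backward, we build at each state a finite set $\mathcal M(x)$ of *plans*. A plan $\pi$ is a policy with a value label $\bar U(\pi)\in[0,L]$ and a cost label $\bar c(\pi)$. Cost labels, and all claims about them, are used only if $\beta>0$ and $x\notin\{x_0,x_L\}$. Where (C3) does not apply, we set $\hat c_j=0$.

The state $x_L$ has one plan, with $\bar U=0$. If $\beta=0$, an uncharted state has one plan, which attempts its next query and has $\bar U=L$. If $\beta>0$, an uncharted state is unreachable. It has the plans `Reveal` and `Silence`, with cost labels $0$ and $1$ and with $\bar U=L$.

At a charted state $x\in X_h$, the variables are offers $v_j=(z_j,y_j)\in K_j$ and weights $q_j(\omega,a,\pi)\ge0$ on the plans of the next layer. For all $j,\omega,a,x'$ we require
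$$\sum_{j}z_j=\mathbf 1,\qquad\sum_{\pi\in\mathcal M(x')}q_j(\omega,a,\pi)=z_j(\omega),\qquad\Big|y_j(\omega,a,x')-\sum_{\pi\in\mathcal M(x')}q_j(\omega,a,\pi)\bar c(\pi)\Big|\le n\epsilon.\tag{2}$$
The last constraint is dropped when $y$ is absent. The optimistic value is the affine function
$$\mathcal U:=2L\zeta(x)+\sum_{\omega,j}\bar\mu(\omega|x)\Big[z_j(\omega)\big(\bar r(x,\omega,j)+2L\zeta(x,\omega,j)\big)+\sum_{a,x'}\bar P(a,x'|x,\omega,j)\sum_{\pi\in\mathcal M(x')}q_j(\omega,a,\pi)\bar U(\pi)\Big].$$

For each $i\in\{0,\dots,LT\}$, we minimize and maximize $\sum_j\hat c_j(v_j)$ subject to (2) and $\mathcal U\ge i/T$. When feasible, each of the two programs yields a plan with $\bar U=i/T$ and $\bar c=\sum_j\hat c_j(v_j)$. The plan acts as follows.

- With probability $1-\lambda_h$ it takes a *planned step*. It sends $j$ with probability $z_j(\omega)$. After $(\omega,a,x')$, it continues with a publicly drawn $\pi\in\mathcal M(x')$, chosen with probability $q_j(\omega,a,\pi)/z_j(\omega)$.
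- With probability $\lambda_h$ it picks $j\in J$ uniformly and plays $\psi_{u_j}$. The signal carrying $u_j$ is merged with the signal $j$ above.

If an incorrect chart leaves a state without plans, the sender plays `Reveal` for that episode.

**Lemma 8.** *If the charts are correct, then under every plan $\pi$ at a charted state $x\in X_h$ the unique best response to signal $j$ is $a_j$. Moreover, $|c(\pi)-\bar c(\pi)|\le e_h$.*

**Proof.** We use backward induction. Cost labels at uncharted states are exact. Signal $j$ makes the offer
$$(1-\lambda_h)\tilde v_j+\frac{\lambda_h}{|J|}u_j,$$
where $\tilde v_j$ has slice $z_j$ and $y$-coordinates $\sum_{\pi'}q_j(\omega,a,\pi')c(\pi')$. By (2) and induction, $\|\tilde v_j-v_j\|_\infty\le n\epsilon+e_{h+1}\le2e_{h+1}$. By (C1) and (C2), the margin of $a_j$ at this offer is at least
$$\lambda_h\sigma/n-\epsilon-4e_{h+1}\ge e_{h+1}>0.$$

The offer is within $2e_{h+1}+\lambda_h$ of $v_j$ in $\|\cdot\|_\infty$. All other signals belong to `Reveal` and have zero loss. Using Lemma 1(a), (C3), and $G(x)\ge\sigma$, we get
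$$|c(\pi)-\bar c(\pi)|\le\frac n\sigma(2e_{h+1}+\lambda_h)+n\epsilon\le9\frac{n^2}{\sigma^2}e_{h+1}=e_h.\qquad∎$$

### C.3 Regret

Let $\mathcal U^*$ be $\mathcal U$ with true parameters in place of the estimates and without the $\zeta$ terms. In a clean episode,
$$\mathcal U^*\le\mathcal U\le\mathcal U^*+8L\zeta(x)+4L\sum_{\omega,j}\mu(\omega|x)z_j(\omega)\zeta(x,\omega,j).\tag{3}$$
To see this, note that each bracket in $\mathcal U$ exceeds its true counterpart by an amount in $[0,4Lz_j(\omega)\zeta(x,\omega,j)]$. For fixed $\omega$, the true brackets sum to at most $2L$, and the optimistic ones to at most $6L$. Replacing $\bar\mu$ by $\mu$ then gives both inequalities.

**Lemma 9.** *Consider a clean episode. Let $\psi$ be a policy at $x\in X_h$ that gives the sender value $U$ under some optimal behavior of the receiver. Then some distribution over $\mathcal M(x)$ satisfies*
$$\mathbb E[\bar U]\ge U-(L-h)/T\quad\text{and}\quad|\mathbb E[\bar c]-c(\psi)|\le n\epsilon.$$

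**Proof.** This is immediate at $x_L$ and at uncharted states. Let $x$ be charted. By splitting signals, we may assume that the receiver's answer at $x$ is deterministic. Let $S_j$ be the set of signals answered by $a_j$, and put $v_j=\sum_{s\in S_j}v_s$. Action $a_j$ is optimal at $v_j$, so $v_j\in K_j$.

By induction, the continuation after $(s,\omega,a,x')$ has a distribution $\varphi_{s,\omega,a,x'}$ as in the statement. For $\pi\in\mathcal M(x')$, put
$$q_j(\omega,a,\pi)=\sum_{s\in S_j}z_s(\omega)\varphi_{s,\omega,a,x'}(\pi).$$
These variables satisfy (2), and $\mathcal U\ge\mathcal U^*\ge U-(L-h-1)/T$. By Lemma 1(a) and (C3), $\sum_j\hat c_j(v_j)$ is within $n\epsilon$ of $c(\psi)$.

The variables are feasible at level $i=\min\{LT,\lfloor T\mathcal U\rfloor\}$. So a mixture of the two plans at this level has mean cost label exactly $\sum_j\hat c_j(v_j)$. Its value label is $i/T\ge U-(L-h)/T$. ∎

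**Proof of Lemma 4.** The sender commits to the plan at $x_0$ with the largest value label. In a clean episode, this label is at least $\mathrm{OPT}-L/T$ by Lemma 9.

Let $F(\pi)$ be the expected total of the following nonnegative quantities when $\pi$ is executed:

- the sender's rewards;
- a bonus $8L\zeta(x)+4L\zeta(x,\omega,j)$ at each planned step;
- a charge $L$ if a plan of an uncharted state is started.

We claim that $F(\pi)\ge\bar U(\pi)-(L-h)L/T$ for plans in layer $h$. This is immediate at $x_L$ and at uncharted states. At a charted state, Lemma 8, (3), and induction give
$$F(\pi)\ge(1-\lambda_h)\big(\bar U(\pi)-(L-h-1)L/T\big).$$
Since $\lambda_h\bar U(\pi)\le L/T$, the claim follows.

So the regret of a clean planning episode is at most its expected bonuses and charges, plus $(L^2+L)/T$. Episodes that are not clean contribute at most $3L$ in total.

When $\beta=0$, each charge corresponds to a query attempt. When $\beta>0$ there are no charges, and each charting episode is one attempt with regret at most $L$. The expected number of attempts is at most $N/p$, so they contribute at most $LN/p$ in either case.

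Finally, we use $\sum_{i=0}^{M-1}\max\{1,i\}^{-1/2}\le3\sqrt M$ and Cauchy–Schwarz. Summing over all planned steps,
$$\sum\zeta(x)\le6\sqrt{d\iota|X|LT},\qquad\sum\zeta(x,\omega,j)\le6\sum_h\sqrt{|X_h||X_{h+1}|dnT\iota}\le6|X|\sqrt{dnT\iota}.$$
Since $L\le|X|$, the bonuses total at most $72L|X|\sqrt{dnT\iota}$. ∎

## D Farsighted Receivers

### D.1 Measuring Costs

**Proof of Lemma 5.** *The probe.* Given a policy $\psi$ at $x$, we define a policy $\Pi_{x'}$ at every state $x'$ in layers $1,\dots,h$. Let $\Pi_x=\psi$. At the other states of layer $h$, and at unreachable states of earlier layers, use `Reveal`.

At a reachable $x'$ in a layer below $h$, let $v$ be the offer with slice $\mathbf 1$ that continues with $\Pi$ after every action. The policy $\Pi_{x'}$ publicly draws a uniform index $j$, makes the merged offer $\frac12u_j+\frac\sigma4v$, and otherwise plays `Reveal`. The margin of $a_j$ at this offer is at least $\sigma/4$, whatever $\psi$ is. By Lemma 1(a),
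$$G(x')c(\Pi_{x'})=C_{x'}+\frac{\sigma\beta}{4|A_{x'}|}\sum_{a\in A_{x'}}\sum_{\omega,x''}\mu(\omega|x')P(x''|x',\omega,a)\,G(x'')c(\Pi_{x''}),\tag{4}$$
where $C_{x'}$ does not depend on $\psi$.

*The initial offer.* Fix distinct $a,b\in A_{x_0}$. Let $v$ be the offer at $x_0$ with slice $\mathbf 1$ that continues with $\Pi$ after $a$, and with `Reveal` after other actions. Put $v^\psi=\frac12u_b+\frac\sigma4v$.

Among the losses at $v^\psi$, only $\ell_a(v^\psi)$ depends on $\psi$. By (4), it is an affine function of $c(\psi)$, and its slope is a sum of nonnegative terms over paths to $x$. The slope is zero if $x$ is not reachable by a path starting with $a$. Otherwise each step of such a path contributes a factor of at least $\sigma\beta p\gamma/(4n)\ge\sigma^3/(4n)$. Since $G(x)\ge\sigma$ and $h<L$, the slope is then at least $\kappa$.

Thus $g_a(v^\psi)=\Gamma_a(c(\psi))$ for a function $\Gamma_a$ on $[0,1]$. In the first case $\Gamma_a$ is constant. In the second case, as the denominators in $g_a$ are at most $1$,
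$$\Gamma_a(c)-\Gamma_a(c')\ge\kappa(c'-c)\qquad\text{for }c<c'.\tag{5}$$

*The measurement.* Action $b$ has positive margin at $v^\psi$, so $g_a(v^\psi)\in[-1/\sigma,0)$. By (1), we can evaluate it by bisection over the merged offers $v^\psi+\tau u_a$ with $\tau\in[0,1/\sigma]$. Making these offers does not require knowing $c(\psi)$. Taking $\psi$ to be the lottery of cost $c$, we can also evaluate $\Gamma_a(c)$ at any chosen $c$.

For each $a\in A_{x_0}$, estimate $\Gamma_a(0)-\Gamma_a(1)$ within $\kappa/4$. The state $x$ is reachable exactly when some estimate exceeds $\kappa/2$. Fix such an $a$.

To estimate $c(\psi)$, bisect on $c$, comparing $\Gamma_a(c)$ with $\Gamma_a(c(\psi))$. Evaluate both within $\kappa\nu/8$. By (5), each comparison is correct unless $|c-c(\psi)|\le\nu/4$. So $c(\psi)$ stays within $\nu/4$ of the current interval. The bisection needs $\mathcal O(\ln(2/\nu))$ evaluations, each using $\mathcal O(\ln(1/(\kappa\nu)))$ queries. ∎

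### D.2 Finding Hidden Actions

**Proof of Lemma 6.** For $a\in A_x$ let $c_a:=\ell_a/G(x)$, so that $\|c_a\|_1\le1/\sigma$. Let $f:=\min_{a\in A_x}c_a$. By Lemma 1(a), $f(v)=c(\psi_v)\in[0,1]$ on $Z$. Hence Lemma 5 evaluates $f$.

*The grid.* Let $B=\lceil\log_2(4/\gamma_0)\rceil$. Let $\mathcal G$ be the set of offers in which every $z(\omega)$ and every ratio $y(\omega,a,x')/z(\omega)$ belongs to $\{(i+\frac12)2^{-B}:0\le i<2^B\}$. Its points are indexed by strings of $Bm$ bits. Every offer is within $2^{-B}$ of $\mathcal G$ in $\|\cdot\|_\infty$. The cube of radius $2^{-2B-3}$ about a point of $\mathcal G$ lies in $Z$. Set
$$\alpha=2^{-Bm}\gamma_0/4,\qquad\nu=\min\Big\{\frac{\alpha}{8Bm},\frac\epsilon4\Big\},\qquad r=\min\Big\{2^{-2B-3},\frac{\alpha\sigma}4\Big\}.$$

We keep a list, initially empty, of vectors $\hat c_j$ that are $\nu$-close in $\|\cdot\|_1$ to $c_{a_j}$, for distinct actions $a_j$. Let $\hat f$ be $\min_j\hat c_j$ clipped to $[0,2]$, with $\hat f=2$ for the empty list. The *excess* $E:=\hat f-f$ is at least $-\nu$ on $Z$.

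*Measuring an average.* Given a bit prefix, consider the following public lottery. Draw $v$ uniformly among the grid points with that prefix. Then play $\psi_v$ with probability $1/3$, `Silence` with probability $(2-\hat f(v))/3$, and `Reveal` otherwise. The sender can sample this lottery in polynomial time, and its cost is
$$\tfrac13\mathbb E\big[f(v)+2-\hat f(v)\big]=\tfrac13\big(2-\mathbb E[E(v)]\big).$$
So one use of Lemma 5 estimates the average excess over the prefix within $\nu$.

*One round.* Start from the empty prefix. Repeatedly append the bit with the larger estimated average, until a point $v\in\mathcal G$ is determined. One of the two extensions has at least the current average, so each step loses at most $2\nu$. Therefore
$$E(v)\ge\frac1{|\mathcal G|}\sum_{v'\in\mathcal G}E(v')-\frac\alpha4.\tag{6}$$
Estimate $E(v)$ within $\nu$, and stop if the estimate is below $\alpha$. Otherwise apply Lemma 7 to $f$ at $v$, add its output to the list, and start a new round.

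*The procedure does not stop early.* Suppose that $a\in A_x$ is missing from the list. By Lemma 1(c), $a$ has margin at least $\gamma_0-2\cdot2^{-B}\ge\gamma_0/2$ at some grid point. Since $G(x)\le1$, the excess there is at least $\gamma_0/2-\nu$. So the average over $\mathcal G$ is at least $2\alpha-\nu$. By (6), the final estimate is at least $2\alpha-2\nu-\alpha/4\ge\alpha$.

*Each added action is new.* If the estimate is at least $\alpha$, then $E(v)\ge7\alpha/8$. Lemma 7 approximates some $c_a$ with $c_a(v)\le f(v)+2r/\sigma\le f(v)+\alpha/2$. If $a$ were already listed, we would have $E(v)\le\alpha/2+\nu\le5\alpha/8$, a contradiction.

So, except with probability $n\delta$, the list ends with exactly one vector for each action in $A_x$. We stop after $n$ additions in any case. This proves (C3).

*The rest of the chart.* Put
$$K_j:=\{v\in Z:\hat c_j(v)\le\hat c_i(v)+2\nu\text{ for all }i\},\qquad u_j\in\arg\max_{v\in Z}\min_{i\ne j}(\hat c_i-\hat c_j)(v).$$
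The polytope $K_j$ contains all offers at which $a_j$ is optimal. On $K_j$, the loss of $a_j$ is within $4\nu G(x)\le\epsilon$ of the minimum. This is (C2). By Lemma 1(c), the maximum defining $u_j$ is at least $\gamma_0/G(x)-2\nu$. So $a_j$ has margin at least $\gamma_0-4\nu\ge\sigma$ at $u_j$, which is (C1).

*Query count.* We measure $\mathcal O(nBm)$ costs, and $Bm=\mathcal O(dn|X|\Lambda)$. Each requested accuracy $\nu'$ satisfies
$$\ln\frac1{\kappa\nu'}=\mathcal O\big(Bm+L\ln(n/\sigma)+\Lambda\big)=\mathcal O(dn|X|\Lambda),$$
because $\ln(1/\sigma)=\mathcal O(d\Lambda)$ and $L\le|X|$. Lemma 5 gives the stated total. ∎

### D.3 Repeated Persuasion

**Proof of Theorem 3.** The next state does not depend on the outcome or the action. So Assumption 1 holds with $A_x=A$, and offers of the form $(z,0)$ have the same losses in every layer. As in Lemma 1(c), each action has margin at least $\gamma_0$ at such an offer with $z\in\Delta(\Omega)$. In particular, the difference of any two losses, restricted to these offers, has $\|\cdot\|_\infty$-norm at least $\gamma_0$.

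We replace Lemma 2 by a direct construction. Set $\rho=\gamma_0/4$ and redefine $\sigma:=\gamma_0^2/(4dnT\cdot n)$. The other lemmas use only $\sigma\le\gamma_0/4$ and $\ln(1/\sigma)=\mathcal O(d\Lambda)$, so they remain valid.

Draw $\chi$ uniformly from $[0,1]^\Omega$. For every $\omega$, query $(z^\omega,0)$ at $x_0$, where $z^\omega=(1-\rho)\mathbf 1_{\{\omega\}}+\rho\chi$. For a fixed pair of actions and a fixed $\omega$, the two losses differ by less than $\sigma$ with probability at most $2\sigma/(\rho\gamma_0)$. So, with probability at least $1-1/T$, every queried offer is a seed for its answer.

The answers are not all the same action $a$. Otherwise take $b\ne a$ and $z^*\in\Delta(\Omega)$ at which $b$ has margin at least $\gamma_0$. By linearity, $a$ would be optimal at
$$\sum_\omega z^*(\omega)z^\omega=(1-\rho)z^*+\rho\chi.$$
But there $b$ has margin at least $(1-\rho)\gamma_0-\rho>0$.

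We thus have seeds at $x_0$ for two actions. Every state is reachable through either of them, so this is all that the proof of Lemma 5 needs at $x_0$. Chart layers $1,\dots,L-1$ by Lemma 6. The seeds of layer $L-1$, extended by $y=0$, are seeds at $x_0$ for all actions. Query each once to identify its action, and complete the chart of $x_0$ by Lemma 3.

All charts are correct with probability at least $1-2/T$, and they use $\mathcal O(L^4d^3n^4\Lambda^3)$ queries. Lemma 4 with $|X|=L+1$ completes the proof. ∎

## E Lower Bound

**Proof of Theorem 4.** Let $\Omega=[k]\times[B]$ with the uniform prior, and call $\{i\}\times[B]$ block $i$. The actions are $a_1,\dots,a_k,a^*$. For $\theta\in[B]^k$, define
$$r_R((i,j),a_{i'})=\mathbb 1\{i=i'\},\qquad r_R((i,j),a^*)=\frac{\mathbb 1\{j=\theta_i\}}{k-1/3}.$$
The sender earns $1$ from $a^*$ and $0$ otherwise. The receiver breaks ties in favor of $a^*$, and then by lowest index.

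Action $a_i$ has one-step margin $1$ at any outcome $(i,j)$ with $j\ne\theta_i$. At the uniform belief on $\{(i,\theta_i):i\in[k]\}$, action $a^*$ has margin
$$\frac1{k-1/3}-\frac1k\ge\frac1{3k^2}.$$
Pooling these $k$ outcomes shows that the one-shot optimum $\mathrm{OPT}_1$ is at least $1/B$. By symmetry it does not depend on $\theta$. If $\beta=0$ or $L=1$, the interaction consists of $LT$ one-shot steps, each with expected reward at most $\mathrm{OPT}_1$.

*Each belief induces $a^*$ for at most one $\theta$.* Let $M>0$ be the largest mass that a belief $\xi$ puts on a block. If $a^*$ is optimal, then $\sum_i\xi(i,\theta_i)\ge(k-1/3)M$. Each term is at most $M$, so each is at least $2M/3$. Hence $(i,\theta_i)$ is the unique most likely outcome in block $i$, and $\xi$ determines $\theta$.

*Coupling.* Draw $\theta$ uniformly and fix all other randomness. Run the algorithm against a receiver who is restricted to $a_1,\dots,a_k$. This run does not depend on $\theta$. It agrees with the true run, including the observed receiver's rewards, until $a^*$ is first played. Each step realizes a single belief. So, for every $t$, the probability that $a^*$ is first played at step $t$ is at most $B^{-k}$.

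The expected reward at step $t$ is therefore at most $B^{-k}+(t-1)B^{-k}\,\mathrm{OPT}_1$. Let $\tau=\min\{LT,\lfloor B^k/2\rfloor\}$. Later steps have nonnegative expected regret, so
$$\mathbb E_\theta[R_T]\ge\tau\Big(\frac34\mathrm{OPT}_1-B^{-k}\Big)\ge\tau\Big(\frac3{4B}-\frac1{2B}\Big)=\frac\tau{4B}.$$
Some $\theta$ attains at least this average. ∎
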